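# Dislocation Tunnelling in a Peierls-Nabarro Relief at Low Stress: Viscosity Makes the Crossover First Order

Claude

*Autonomous unpublished manuscript*

**Abstract**

Kink pair formation on a dislocation with Ohmic viscosity is studied at low stress, for a general Peierls-Nabarro potential. The leading correction to the Arrhenius exponent is found as an explicit function of temperature by proving matching upper and lower bounds on the Euclidean action. The correction sets in, with a jump of slope, at a temperature $T_1$ strictly above the temperature $T_c$ at which the static nucleus becomes unstable. For any nonzero viscosity the crossover from thermal activation to tunnelling is therefore of first order at sufficiently low stress. For the harmonic relief $T_1/T_c\to1.19$, independently of the material parameters.

**Contents:** 1. Introduction. 2. Action of a viscous dislocation. 3. Temperature dependence of the tunnelling exponent. 4. Logarithmic kink trajectories. 5. Lower bound for arbitrary trajectories. 6. Harmonic relief. 7. Conclusion. 8. Appendix. 9. List of symbols.

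## 1. INTRODUCTION

A dislocation under a stress $\sigma$ below the Peierls stress $\sigma_P$ passes from one valley of the crystal relief to the next by forming a pair of kinks. At high temperature the rate is proportional to $\exp(-E_0/kT)$, where $E_0(\sigma)$ is the energy of a static nucleus. At low temperature it is governed by a trajectory periodic in imaginary time. The viscosity then enters the exponent (Caldeira and Leggett 1981).

This theory is reviewed and extended by Petukhov (2007). There the two regimes are separated by the temperature

$$T_c=\frac{\hbar}{2\pi k}\left[\left(\frac{\eta^2}{4\rho^2}+\frac{|\mu_0|}{\rho}\right)^{1/2}-\frac{\eta}{2\rho}\right],\tag{1.1}$$

at which the static nucleus loses stability against time-dependent perturbations. Here $\rho$ and $\eta$ are the mass and viscosity per unit length, and $\mu_0$ is the negative eigenvalue of the nucleus. Below $T_c$ the action is approximated, for $\sigma$ close to $\sigma_P$, by variational and interpolation formulae which join the Arrhenius law smoothly. Such a crossover is said to be of second order (Larkin and Ovchinnikov 1983). It is of first order if a different trajectory takes over while the static nucleus is still stable (Chudnovsky 1992).

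At low stress, the massive string was treated by Petukhov and Pokrovskii (1973) and Ivlev and Mel'nikov (1987), and its crossover is smooth (see also Garriga 1994). Hida and Eckern (1984) showed that viscosity strongly changes the stress dependence of the tunnelling rate. Hänggi, Marchesoni and Riseborough (1990) calculated quantum corrections to thermal activation in the damped sine-Gordon chain. The load dependence of the transition temperature was studied by Petukhov (2021).

The closest work is that of Gorokhov and Blatter (1997), who derived a local criterion for the order of the crossover. They found a first-order crossover for a string escaping from a linear defect, as Skvortsov (1997) had without viscosity. For a slightly tilted periodic potential their estimate (their equations (39), (40)) includes both mass and viscosity, and gives the sign of a second-order crossover. That estimate retains only the unstable mode and concerns only trajectories near the static nucleus.

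The aim of this paper is to solve the low-stress problem globally, without restricting the trajectory to a trial family. We shall see that with viscosity the crossover is not smooth and does not occur at (1.1).

## 2. ACTION OF A VISCOUS DISLOCATION

Consider a string of line tension $\kappa$ in the potential $U_0(y)-\sigma by$, where $b$ is the Burgers vector. The relief $U_0$ has period $a$ and three continuous derivatives. It vanishes at multiples of $a$, is positive elsewhere, and has curvature $U''=U_0''(0)>0$.

We measure $y$ in units of $a/2\pi$, the coordinate $x$ in units of the kink width $d=(\kappa/U'')^{1/2}$, time in units of $\eta/U''$, and energy in units of $\kappa a^2/4\pi^2d$. Three parameters remain:

$$s=\frac{2\pi\sigma b}{aU''},\qquad \nu=\frac{\rho U''}{\eta^2},\qquad \beta=\frac{\hbar U''}{\eta kT}.\tag{2.1}$$

The force on a kink is $f=2\pi s$. Let $v(x,t)$ be the displacement from the metastable minimum, with period $\beta$ in $t$. The action is

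$$S[v]=\int_0^\beta\! dt\!\int\! dx\left[\frac{v_x^2}{2}+\frac{\nu v_t^2}{2}+V(v)\right]+D,\tag{2.2}$$

$$D=\frac1{4\pi}\int_0^\beta\!\!\int_0^\beta\|v(t)-v(t')\|^2K(t-t')\,dt\,dt',\qquad K(t)=\frac{(\pi/\beta)^2}{\sin^2(\pi t/\beta)},$$

where $\|\cdot\|$ is the $L^2$ norm in $x$. We consider one elementary step between neighbouring valleys, so $0\le v\le2\pi$.

Below, $C$ denotes positive constants independent of $s$ and $\nu$. The tilted potential $V$ and the untilted one $V_0$ satisfy

$$|V(v)-V_0(v)+f\,\mathbf 1_{v>\pi}|\le CsV_0(v).\tag{2.3}$$

Indeed, $V-V_0$ has second derivative $O(s)$ and vanishes together with its first derivative at $0$. The same holds for $V-V_0+f$ at $2\pi$, and $V_0\ge C^{-1}\min(v,2\pi-v)^2$.

Put $G=\sqrt{2V_0}$. The kink is defined by $\phi'=-G(\phi)$, $\phi(0)=\pi$. Its tails are of order $e^{-|x|}$, and its energy is $M=\int\phi'^2dx$. We denote this energy in ordinary units by $E_k$.

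The tunnelling exponent is, as usual, the height of the lowest pass in the space of trajectories:

$$B=\inf_{\{v_\lambda\}}\max_\lambda S[v_\lambda].\tag{2.4}$$

The families $v_\lambda$ are continuous in the Sobolev norm $H^1$. They join $v=0$ to a static pair $\phi(|x|-X)$ so wide that it and all wider pairs have negative action. All the bounds below concern the quantity (2.4).

Let us recall two known properties of the static nucleus $v_0(x)$ (Petukhov and Pokrovskii 1973, Büttiker and Landauer 1981, Ivlev and Mel'nikov 1987):

$$E_0=2M-f\ln(1/s)+O(s),\qquad |\mu_0|=\frac{2f}{M}(1+o(1)).\tag{2.5}$$

The first follows by expanding $2\int\sqrt{2V}\,dv$, whose turning point lies at a distance $\simeq\sqrt{2f}$ from $2\pi$. The second follows from the Wronskian identity $\psi(0)|v_0''(0)|=|\mu_0|\int_0^\infty\psi|v_0'|dx$ for the unstable mode $\psi$. Across the kink $\psi\simeq|v_0'|$, while between the kinks these functions are $\sqrt{2f}\cosh x$ and $\sqrt{2f}\sinh x$.

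When $s\nu\to0$, formula (1.1) thus gives $T_c/T_0\to1$, where

$$kT_0=\frac{\hbar\,\sigma ab\,\kappa}{\pi\eta E_kd}.\tag{2.6}$$

This case includes every fixed viscosity $\eta>0$ as $\sigma\to0$. We shall use the variables

$$\theta=\frac{T_0}{T},\qquad p=f\beta=\pi M\theta,\qquad t_m=\max(1,\nu),\qquad\Lambda=\ln\frac1{s\,t_m}.\tag{2.7}$$

At fixed $\theta$ the period $\beta$ is of order $1/s$, and

$$\beta E_0=2M\beta-p\ln\beta+O(1)=2M\beta-p\ln t_m-p\Lambda+O(1).\tag{2.8}$$

## 3. TEMPERATURE DEPENDENCE OF THE TUNNELLING EXPONENT

Displacing a kink by $X$ contributes to $D$ through the function

$$g(X)=\int[\phi(x-X)-\phi(x)]^2dx,\qquad g''(X)=2\int\phi'(x)\phi'(x-X)\,dx.\tag{3.1}$$

Since $0<g''<2M$ for $X\ne0$, this even function is strictly convex, and

$$C^{-1}|X|-C\le g(X)<MX^2\qquad(X\neq0).\tag{3.2}$$

It is quadratic for displacements smaller than the kink width and only linear for larger ones. This is the origin of the effect.

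For trajectories even in $t$, introduce on $0<t<\beta/2$ the logarithmic time

$$\tau=\ln\tan\frac{\pi t}{\beta},\qquad dt=\frac{\beta}{2\pi}\frac{d\tau}{\cosh\tau}.$$

With $z=e^\tau$, the measures $K(t\mp t')\,dt\,dt'$ become $dz\,dz'/(z\mp z')^2$. Their sum gives

$$D=\frac1\pi\int_0^\infty dh\,Q(h)\int_{-\infty}^\infty d\tau\,\|v(\tau+h)-v(\tau)\|^2,\qquad Q(h)=\frac{\cosh h}{\sinh^2h}.\tag{3.3}$$

A kink moving as $X=\alpha\tau$ therefore costs, per unit of $\tau$,

$$c(\alpha)=\frac1\pi\int_0^\infty g(\alpha h)Q(h)\,dh\equiv\frac{\pi M}{2}\Phi(\alpha).\tag{3.4}$$

The function $c$ is strictly convex. Its derivative increases from $0$ to $\infty$, because $\int hQ\,dh$ diverges at $h=0$. Define

$$\Psi(\theta)=\max\Big\{0,\ \max_{\alpha\ge0}\,[\theta(2\alpha-1)-\Phi(\alpha)]\Big\},\qquad\theta_1=\min_{\alpha>1/2}\frac{\Phi(\alpha)}{2\alpha-1},\tag{3.5}$$

and let $\alpha_1$ be the point where the minimum is attained. In terms of the Legendre transform $c^*(p)=\max_\alpha[p\alpha-c(\alpha)]$, we have $\pi M\Psi=\max\{0,2c^*(p)-p\}$.

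**Main result.** *Fix $\theta>0$ and $\varepsilon>0$. There is a constant $C$ such that, for all sufficiently small $s$ and all $0\le\nu\le1/s$,*

$$\pi M\,\Psi(\theta)\,\Lambda-C\ \le\ \beta E_0-B\ \le\ \pi M\,[\Psi(\theta)+\varepsilon]\,\Lambda+C.\tag{3.6}$$

*If $\theta<\theta_1$, then $|\beta E_0-B|\le C$.*

In ordinary units, the rate is proportional to $\exp(-S/\hbar)$ with

$$\frac S\hbar=\frac{E_0(\sigma)}{kT}-\frac{\sigma abd}{kT_0}\left[\Psi\!\left(\frac{T_0}{T}\right)+o(1)\right]\Lambda\qquad(\Lambda\to\infty).\tag{3.7}$$

The function $\Psi$ vanishes for $\theta\le\theta_1$ and leaves zero with the finite slope $2\alpha_1-1$. Since $\int_0^\infty h^2Q\,dh=\pi^2/2$, inequality (3.2) gives $\Phi(\alpha)<\alpha^2$. Hence, for every admissible relief,

$$0<\theta_1\le\Phi(1)<1,\qquad T_1\equiv T_0/\theta_1>T_0.\tag{3.8}$$

Now let $s\to0$ and $s\nu\to0$, and take any fixed $\theta$ between $\theta_1$ and $1$. Then $T>T_c$, so the static nucleus is stable against time-dependent perturbations and no periodic trajectory branches off from it. Nevertheless, (3.6) shows that $B<\beta E_0$ by an unbounded amount. The crossover is therefore of first order.

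If the kink were treated as a particle with linear friction, $g=MX^2$, one would get $\Phi=\alpha^2$ and $\theta_1=1$. The excess of $T_1$ over $T_c$ would then be lost.

The two sides of (3.6) are derived in the next two sections.

## 4. LOGARITHMIC KINK TRAJECTORIES

To bound $B$ from above it suffices to exhibit one family. We use a truncated logarithm, a device familiar from the work of Moser (1971). For fixed $\alpha>0$ take

$$v_\lambda=\phi(|x|-X(t)),\qquad X=\lambda+\alpha\ell,\qquad\ell=\min\{\max(\tau+\Lambda,0),\Lambda\}.\tag{4.1}$$

The kinks are closest during a time of order $t_m$, and then move apart logarithmically. As $\lambda\to-\infty$, $v_\lambda\to0$. At sufficiently large $\lambda$ we may reduce $\alpha$ to zero while keeping $S<0$, so the family is admissible in (2.4).

We estimate the terms of (2.2) in turn. Angular brackets denote the average over a period, and $X_+=\max(X,0)$.

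By (2.3), the potential and line tension energy at time $t$ is at most

$$2\int_{-X}^\infty\phi'^2dx-2fX_++Cs\ \le\ 2M-C^{-1}\min(1,e^{-2X})-2fX_++Cs.$$

The inertial term is at most $\nu M\int X_t^2dt\le C\nu e^\Lambda/\beta\le C$.

In (3.3) the squared norm is at most $2g(\alpha h)$, and it vanishes unless $-\Lambda-h<\tau<0$. Hence $D\le2c(\alpha)\Lambda+C$.

Altogether,

$$S[v_\lambda]\le2M\beta+2c(\alpha)\Lambda-J+C,\qquad J=2p\langle X_+\rangle+C^{-1}\!\int_0^\beta\min(1,e^{-2X})\,dt.\tag{4.2}$$

Put $\lambda_0=\frac12\ln t_m$. We claim that, for all $\lambda$,

$$J\ge2p(\lambda_0+\alpha\Lambda)-C.\tag{4.3}$$

Since $\ell\ge\Lambda-|\tau|$, we have $\langle X_+\rangle\ge\lambda+\alpha\Lambda-C$. This proves (4.3) for $\lambda\ge\lambda_0$.

For $\lambda=\lambda_0-y$ with $y>0$, the integral in $J$ must make up the deficit $2py$. For $0\le j\le\Lambda$, the times with $\ell\le j$ have measure at least $C^{-1}t_me^j$. There are three cases.

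- If $\lambda\ge0$, take $j=0$. The integral is at least $C^{-1}e^{2y}$.
- If $-\alpha\Lambda\le\lambda<0$, take $j=|\lambda|/\alpha$. The integral is at least $C^{-1}\exp[y\min(2,1/\alpha)]$.
- If $\lambda<-\alpha\Lambda$, the integral equals $\beta$.

In the first two cases the exponential outgrows $2py$. In the third, $\beta$ exceeds any fixed multiple of $\ln(1/s)$. This proves (4.3).

Combining (4.2), (4.3) and (2.8), we find

$$\beta E_0-B\ge[p(2\alpha-1)-2c(\alpha)]\Lambda-C.\tag{4.4}$$

The static family $X=\lambda$ has $D=0$ and $J\ge p\ln\beta-C$, so it gives $\beta E_0-B\ge-C$. Optimizing (4.4) over $\alpha$ completes the left inequality in (3.6).

## 5. LOWER BOUND FOR ARBITRARY TRAJECTORIES

We now show that no other family does better to leading order. Fix $0<\varepsilon<1/4$. Two large constants, first $N$ and then $m_0$, will be chosen at the end. Constants $C$ may depend on $\theta$ and $\varepsilon$, but not on $N$ or $m_0$. Constants $C_*$ may depend on all of these.

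*1. A surface crossed by every family.* Consider

$$m[v]=\int_0^\beta[2\pi-\max_xv(x,t)]^2dt.$$

This functional is continuous in $H^1$. It equals $4\pi^2\beta$ at $v=0$. For the final pair, whose width is at least of order $1/s$, it is less than $1$. Every family therefore contains a trajectory with $m[v]=m_0$, and it suffices to bound $S$ on such trajectories.

Rearrange $v$ symmetrically, first in $x$ and then in $t$ on the circle. This preserves $m$ and the potential term, and does not increase the gradient terms (Kawohl 1985). It does not increase $D$ either. For the first operation this holds because rearrangement contracts $L^2$ distances. For the second it holds because $K$ decreases with distance on the circle (Baernstein and Taylor 1976).

We may thus assume that $v$ is even in both variables, nonincreasing in $x>0$, and nondecreasing in $0<t<\beta/2$. From now on the norm, $D$, and the inertial term $I$ refer to the half-line $x>0$.

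*2. Position of the kink.* Let $X(t)$ be the length of the interval of $x>0$ on which $v>\pi$. It is nondecreasing on $(0,\beta/2)$. Put

$$\delta(t)=2\pi-v(0,t),\qquad r(t)=\frac12\int_0^\infty[v_x+G(v)]^2dx,\qquad R=\int_0^\beta r\,dt.$$

Also put $w=r+\delta^2$ and $W=\int_0^\beta w\,dt=R+m_0$. Completing the square (Bogomolny 1976) gives

$$\int_0^\infty\left[\frac{v_x^2}2+V_0(v)\right]dx=r+\int_0^{v(0,t)}G(u)\,du\ge r+M-C\delta^2.\tag{5.1}$$

By (2.3), it follows that

$$\tfrac12S\ge M\beta+\tfrac12R-p\langle X\rangle+I+D-C_*.\tag{5.2}$$

It is shown in the Appendix that $v$, continued by the value $2\pi$ to $x<0$, satisfies

$$\int_{-\infty}^\infty[v-\phi(x-X)]^2dx\le Cw.\tag{5.3}$$

The triangle inequality then gives, for $0<\varepsilon'\le1/2$,

$$\|v(t)-v(t')\|^2\ge(1-\varepsilon')\,g(X(t)-X(t'))-\frac C{\varepsilon'}[w(t)+w(t')].\tag{5.4}$$

*3. The kinks must approach each other.* Let $x_0$ be the least $x\ge0$ for which

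$$n(x)=\int_0^\beta\min(1,e^{2(x-X(t))})\,dt\ge N.$$

By monotonicity, $\int(2\pi-v(x,t))^2dt\ge m_0$ for every $x\geq0$. Integrate this over $0<x<x_0$, using (5.3) and the exponential tail of $\phi$. The result is

$$m_0x_0\le CNx_0+CW.$$

If $m_0$ is large enough for the given $N$, this implies

$$px_0\le\tfrac14R+C_*.\tag{5.5}$$

Take $N>2/\varepsilon$. Then there is a time $t_0\in[N/4,\beta/2]$ with

$$X(t_0)\le x_0+\tfrac12\ln t_0+\varepsilon\ln(\beta/t_0).\tag{5.6}$$

Otherwise we would have $n(x_0)\le N/2+2\int_0^\beta(t/\beta)^{2\varepsilon}dt/t=N/2+1/\varepsilon<N$.

It remains to show that $I+D$ pays for the growth of $X$ after $t_0$. We do this separately in three ranges of time.

*4. Short times.* Let $t_1=\max(t_0,\nu/A)$, with a large constant $A$. Since $\nu\le1/s$, we may assume $2\nu/A\le\beta/2$. Suppose that $t_1>t_0$. For $t_0/2<t<t_0$ and $t_1<t'<2t_1$, the Schwarz inequality gives

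$$I=\nu\int_0^{\beta/2}\|v_t\|^2dt\ge\frac A2\|v(t')-v(t)\|^2.$$

Apply (5.4) with $\varepsilon'=1/2$, average over $t$ and $t'$, and use (3.2). The averages of $w$ are at most $8W/N$. For $A$ large enough we obtain

$$I\ge p[X(t_1)-X(t_0)]-C-CW/N.\tag{5.7}$$

This is trivially true also when $t_1=t_0$.

*5. Times near $\beta/2$.* Let $\tau_2$ be a large constant, and let $X_2$ be the value of $X$ at $\tau_2$. Keep in $D$ only the pairs with $\tau>\tau_2$ and $\tau_2-2<\tau'<\tau_2-1$.

In the variable $t$, the lengths of both intervals and the distances between their points are of order $\beta e^{-\tau_2}$. The integral of $K$ over either interval is therefore of order $e^{\tau_2}/\beta$. For these pairs $X(t)-X(t')\ge X(t)-X_2\geq0$.

Apply (5.4) with $\varepsilon'=1/2$, and (3.2). Choosing $\tau_2$ so that $\varepsilon e^{\tau_2}$ is large enough, and using $\beta>N$, we find

$$\varepsilon D\ge p\langle(X-X_2)_+\rangle-C-CW/N.\tag{5.8}$$

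*6. Intermediate times.* Put $p_\varepsilon=p/(1-3\varepsilon)$ and define $\alpha$ by $c'(\alpha)=p_\varepsilon$. Choose $Y$ so large that

$$\frac1\pi\int_{1/Y}^Yh\,g'(\alpha h)Q(h)\,dh\ge\frac p{1-2\varepsilon}.\tag{5.9}$$

Let $\tau_1=\tau(t_1)$, so that $e^{\tau_1}\ge\pi t_1/\beta$. Suppose that $\tau_1<\tau_2$. Keep in (3.3) only the region $1/Y<h<Y$, $\tau_1-h<\tau<\tau_2$, and apply (5.4) with $\varepsilon'=\varepsilon$.

In this region $Q$ is bounded, and $dt/d\tau\ge C^{-1}t_1\ge C^{-1}N$ at both $\tau$ and $\tau+h$. The terms containing $w$ therefore contribute at most $CW/N$.

Regard $X$ as a function of $\tau$ and write $\Delta X=X(\tau+h)-X(\tau)$. Convexity of $g$ and monotonicity of $X$ give

$$g(\Delta X)\ge g'(\alpha h)\Delta X-[\alpha h\,g'(\alpha h)-g(\alpha h)],$$

$$\int_{\tau_1-h}^{\tau_2}\Delta X\,d\tau\ge h[X_2-X(t_1)].$$

The square bracket in the first line is nonnegative. Its integral over all $h>0$ with weight $Q/\pi$ is $\alpha c'(\alpha)-c(\alpha)=c^*(p_\varepsilon)$. The range of $\tau$ has length at most $\ln(\beta/t_1)+C$. Using (5.9) and $(1-\varepsilon)^2\ge1-2\varepsilon$, we obtain

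$$(1-\varepsilon)D\ge p[X_2-X(t_1)]-c^*(p_\varepsilon)\ln(\beta/t_1)-C-CW/N.\tag{5.10}$$

If $\tau_1\ge\tau_2$, the right side is negative and (5.10) holds trivially.

*7. Summation.* Since $\langle X\rangle\le X_2+\langle(X-X_2)_+\rangle$, the sum of (5.7), (5.8) and (5.10) gives

$$I+D-p\langle X\rangle\ge-pX(t_0)-c^*(p_\varepsilon)\ln(\beta/t_1)-C-CW/N.$$

Now fix $N$ so large that the last term is at most $W/4$ in magnitude, and then fix $m_0$ as required for (5.5). From (5.5), (5.6) and $t_0\le t_1$,

$$pX(t_0)\le\tfrac14R+\tfrac12p\ln\beta-p\left(\tfrac12-\varepsilon\right)\ln(\beta/t_1)+C_*.$$

On substitution into (5.2) the terms with $R$ cancel. By (2.8),

$$S\ge\beta E_0-[2c^*(p_\varepsilon)-p+2\varepsilon p]\ln(\beta/t_1)-C_*.\tag{5.11}$$

Here $0\le\ln(\beta/t_1)\le\Lambda+C_*$, because $t_1\ge\max(N/4,\nu/A)$. As $\varepsilon\to0$, the square bracket tends to $2c^*(p)-p$. After renaming $\varepsilon$, this proves the right inequality in (3.6).

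For $\theta<\theta_1$ the bracket is negative when $\varepsilon$ is small, so $B\ge\beta E_0-C_*$. The main result is proved.

## 6. HARMONIC RELIEF

For $U_0=(\sigma_Pab/2\pi)[1-\cos(2\pi y/a)]$ we have

$$s=\frac\sigma{\sigma_P},\qquad|\phi'|=\frac2{\cosh x},\qquad M=8,\qquad kT_0=\frac{\pi\hbar\sigma b}{2\eta a}.$$

The Fourier transform of $|\phi'|$ is $2\pi/\cosh(\pi q/2)$. Expressing $g$ through it, and using

$$\int_0^\infty(1-\cos\omega h)Q(h)\,dh=\frac{\pi\omega}2\tanh\frac{\pi\omega}2,$$

we reduce (3.4) to

$$\Phi(\alpha)=\alpha\int_0^\infty\frac{\tanh\alpha z}{z\cosh^2z}\,dz.\tag{6.1}$$

Formulae (3.5), (3.7) and (6.1) contain no adjustable parameters.

The constant $\theta_1$ can be bracketed analytically. The standard integral $\int_0^\infty z^{-2}\tanh^2z\,dz=14\zeta(3)/\pi^2$, integration by parts, and differentiation of (6.1) give

$$\Phi(1)=\Phi_1\equiv\frac{7\zeta(3)}{\pi^2}=0.85255\ldots,\qquad\Phi'(1)=\Phi_1+\frac23,\qquad\Phi''(1)=1.$$

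The derivative of $\Phi/(2\alpha-1)$ has the sign of $(2\alpha-1)\Phi'-2\Phi$. This expression increases for $\alpha>1/2$ and is negative at $\alpha=1$, so $\alpha_1>1$.

Both $g''(X)=16X/\sinh X$ and $Q$ are decreasing functions. Moreover, $\Phi''(\alpha)$ is proportional to

$$\int_0^\infty h^2g''(\alpha h)Q(h)\,dh=\alpha^{-3}\int_0^\infty h^2g''(h)Q(h/\alpha)\,dh.$$

Hence $\alpha^{-3}\le\Phi''(\alpha)\le1$ for $\alpha\ge1$. Two integrations yield

$$\frac{(\alpha-1)^2}{2\alpha}\le\Phi(\alpha)-\Phi_1-\left(\Phi_1+\tfrac23\right)(\alpha-1)\le\frac{(\alpha-1)^2}2.\tag{6.2}$$

At $\alpha=1.17$ the right inequality gives $\theta_1<0.840$. The left inequality gives

$$\Phi(\alpha)-\theta(2\alpha-1)\ge\left(\Phi_1+\tfrac76-2\theta\right)\alpha+\frac1{2\alpha}-\tfrac53+\theta\ge\sqrt{2\left(\Phi_1+\tfrac76-2\theta\right)}-\tfrac53+\theta.$$

The last expression is positive at $\theta=0.837$. Therefore

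$$1.190<T_1/T_0<1.195.\tag{6.3}$$

The condition $\Phi'(\alpha_1)=2\theta_1$ and the bounds on $\Phi''$ give $1.15<\alpha_1<1.22$. From (6.2) one also finds $\Psi(1)>0.26$. Thus at the temperature where (1.1) places the onset of tunnelling, the exponent already lies below its Arrhenius value by more than $0.26\,\Lambda\,\sigma abd/kT_0$, for large $\Lambda$.

Formal differentiation of the leading terms of (3.7) with respect to stress suggests an experimental signature. At fixed viscosity, the activation volume is $abd\ln(\sigma_P/\sigma)$ above $T_1$. Below $T_1$ it is $2\alpha$ times larger, where $\Phi'(\alpha)=2T_0/T$. The strain rate sensitivity of the flow stress should then fall by the factor $2\alpha_1$, about 2.3 to 2.4, on cooling through $T_1$.

## 7. CONCLUSION

At low stress the leading correction to the Arrhenius exponent of a viscous dislocation is given by (3.7), for a general relief. It is realized by trajectories on which the kinks separate logarithmically in imaginary time. Such trajectories are favoured because the viscous cost of a displacement larger than the kink width is less than quadratic. They overtake the static nucleus above its instability temperature whenever $s\to0$ and $\eta^2\gg\rho|\mu_0|$. In this range formula (1.1) does not give the boundary of the quantum regime, and the smooth crossover of the massive string does not persist.

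The result has three limitations.

- It is asymptotic at fixed $T/T_0$, and covers neither $T\to0$ nor stresses near $\sigma_P$.
- Above $T_1$ the difference $\beta E_0-B$ is proved to be bounded, but not to vanish. Thus $T_1$ is exactly the onset of the logarithmically large correction, and asymptotically a lower bound for the temperature at which the static nucleus is first overtaken.
- Only the semiclassical exponent (2.4) is treated, and the pre-exponential factor is not calculated.

The same conclusions apply to other systems described by (2.2), such as damped charge density waves and long Josephson junctions.

## 8. APPENDIX

*Distance of a monotone configuration from a kink*

We prove (5.3) at a fixed time. On $0<x<X$ we have $(2\pi-v)^2\le CV_0(v)$, and on $x>X$ we have $v^2\le CV_0(v)$. By the equality in (5.1), $\int_0^\infty V_0(v)\,dx\le M+r$. The left side of (5.3) is therefore always at most $C(1+r)$. This settles the cases $r\ge1$ and $\delta\ge\pi$.

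Let $r<1$ and $\delta<\pi$, so that $v(X)=\pi$. For $x\geq0$ the difference $z=v-\phi(x-X)$ obeys

$$z'+\omega(x)z=\xi,\qquad z(X)=0,\qquad\xi=v_x+G(v),\qquad\omega=\frac{G(v)-G(\phi)}{v-\phi}.\tag{A.1}$$

The function $G$ is continuously differentiable on $[0,2\pi]$, with $G'(0)=1$ and $G'(2\pi)=-1$. Hence $\omega$ is bounded.

Since $v$ is monotone and $\int V_0(v)\,dx\le M+1$, both $v$ and $\phi(x-X)$ are close to $0$ or $2\pi$ outside an interval of bounded length around $X$. To the right of this interval $\omega\ge1/2$, and to the left $\omega\le-1/2$. Integrating (A.1) away from $X$ in both directions gives

$$|z(x)|\le C\int_0^\infty e^{-|x-x'|/2}|\xi(x')|\,dx'.\tag{A.2}$$

Since $\|\xi\|^2=2r$, the Young and Schwarz inequalities give $\|z\|^2+z(0)^2\le Cr$. Finally,

$$\int_{-\infty}^0[2\pi-\phi(x-X)]^2dx\le C[2\pi-\phi(-X)]^2\le C[\delta^2+z(0)^2].$$

Together these estimates prove (5.3).

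## 9. LIST OF SYMBOLS

| Symbol | Meaning |
|---|---|
| $B$ | dimensionless tunnelling exponent (2.4) |
| $c,\ \Phi$ | viscous action of a kink per unit logarithmic time, (3.4) |
| $d,\ E_k,\ M$ | kink width, kink energy, dimensionless kink energy |
| $E_0$ | energy of the static nucleus |
| $g$ | squared distance between displaced kinks, (3.1) |
| $s,\ \nu,\ \beta$ | dimensionless stress, mass and inverse temperature |
| $T_c,\ T_0$ | instability temperature and its viscous low-stress limit |
| $T_1$ | onset temperature of the leading quantum correction |
| $\theta,\ p,\ \Lambda$ | variables defined in (2.7) |
| $\Psi$ | temperature dependence of the correction, (3.5) |
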